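\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hG}{\hat{\mathbb G}_{\mathrm a}}
\newcommand{\bX}{\mathbf X}
\newcommand{\bXp}{\mathbf X_{\mathrm{prim}}}
\newcommand{\bI}{\mathbf I}
\newcommand{\bx}{\mathbf x}
\newcommand{\Hd}{\mathbf H_\delta}
\newcommand{\Hdr}{\mathbf H^1_{\mathrm{dR}}}
\newcommand{\Hcr}{\mathbf H^1_{\mathrm{cris}}}
\newcommand{\Fc}{F_{\mathrm{cris}}}
\newcommand{\mff}{\mathfrak f}
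\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\switt}{s_{\mathrm{Witt}}}

\title[The delta isocrystal via de Rham cohomology]{The delta isocrystal via de Rham cohomology of arithmetic jet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pandit's theorem that the delta isocrystal of an abelian scheme over a $p$-adic ring is the smallest filtered sub-isocrystal of crystalline cohomology containing the invariant differentials. An invariant differential on an arithmetic jet space is a polynomial in the jet Frobenius, and its de Rham class is obtained by substituting the crystalline Frobenius. The theorem follows from this by linear algebra, as do the non-degeneracy results of Gurney, Pandit and Saha on which the earlier proof depends.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

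Fix a finite extension $K$ of $\mathbb Q_p$ with ring of integers $R$, and an abelian scheme $A/R$ of relative dimension $g$. Comparison with the crystalline cohomology of the special fiber \cite{BO} equips $\Hdr(A)_K$ with a Frobenius operator $\Fc$. Together with the Hodge subspace $H^0(A,\Omega_A)_K$, this makes $\Hdr(A)_K$ a filtered $F$-isocrystal. This article concerns the sub-object generated by the Hodge subspace, and its description by arithmetic jets.

The arithmetic jet spaces $J^nA$ and their additive characters, called delta characters, go back to Buium \cite{Bu95}. From the characters of $J^nA$ and of $\ker(J^nA\to A)$, Borger and Saha \cite{BS} built a filtered module $\Hd(A)\supset\bXp(A)$, an operator $\mff^*$ on it, and a filtered map $\Phi:\Hd(A)\to\Hdr(A)$. Pandit and Saha \cite{PS} studied its structure and compared it with crystalline cohomology for elliptic curves over $\mathbb Z_p$. Gurney, Pandit and Saha \cite{GPS} showed that, over $K$, the operator $\mff^*$ is bijective and the restriction $\Upsilon$ of $\Phi$ to $\bXp(A)$ is an isomorphism onto the Hodge subspace. The theorem that $\Phi$ respects Frobenius is due to Pandit \cite{P}. Mishra and Saha \cite{MS} take that theorem as an input, obtain the image of $\Phi$ independently, and compute its rank.

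The argument of \cite{P} starts from the structure theorems of \cite{BS,PS,GPS} and shows that $\bXp(A)_K$ generates $\Hd(A)_K$ under $\mff^*$. It then verifies $\Phi\circ\mff^*=\Fc\circ\Phi$ on $\bXp(A)_K$, by mapping the universal vectorial extension to $J^1A$ and computing with formal logarithms.

We work instead in the de Rham cohomology of $J^nA$. The $j$-th ghost map $w_j:J^nA\to A$ is congruent modulo a uniformizer to the projection $u$ followed by the $j$-th power of Frobenius. So for invariant differentials $\omega_0,\dots,\omega_n$ on $A$,
\[
\Big[\sum_j w_j^*\omega_j\Big]=u^*\Big(\sum_j\Fc^j\,\omega_j\Big)\quad\text{in }\Hdr(J^nA)_K .
\]
Additive characters correspond to exact invariant differentials, and $u^*$ is injective. Hence delta characters correspond to linear relations $\sum_j\Fc^j\omega_j=0$, and the same identity computes $\Phi$ in every order.

Apart from the definitions and classical facts on group schemes, the proof uses only the naturality of the de Rham--crystalline comparison and the bijectivity of $\Fc$ (Theorem \ref{BO}). It needs neither the universal vectorial extension nor logarithms, and it assumes none of the structure theorems mentioned above.

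Several ingredients have precedents. Buium expanded delta characters in Frobenius twists of the formal logarithm \cite{Bu95}, and related the coefficients to the characteristic polynomial of Frobenius \cite{Bu97}. The forms $w_j^*\omega$ and the differentials of delta characters are studied by Borger and Buium \cite{BB}. The link between characters, invariant differentials and de Rham classes is classical for formal groups; see Katz \cite[\S V]{Ka}. That a de Rham class pulls back to an invariant differential on a vectorial extension is familiar from Mazur--Messing \cite{MM} and Coleman \cite{Co}. For a rigid analytic approach to delta characters, see Dogra and Saha \cite[\S3]{DS}.

\subsection{Main results}
The statements below are those of \cite{P}, with the same numbers, and Theorem \ref{T2} also includes what \cite{P} imports from \cite{GPS}. There is no restriction on $p$ or on the ramification of $K$.

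For a semiabelian scheme $G$, let $m_u$ be its upper splitting number (section \ref{delta}), and put
\[
\cF_n=\sum_{j=0}^n(\mff^*)^j\,\bXp(G)_K\subset\Hd(G)_K .
\]

\begin{theorem}\label{T1}
Every $\pi$-formal semiabelian scheme $G/R$ satisfies $\Hd(G)_K=\cF_{m_u-1}$.
\end{theorem}

In the remaining statements $A/R$ is any $\pi$-formal abelian scheme. The central one is the following.

\begin{theorem}\label{T2}
The map $\Phi:\Hd(A)_K\to\Hdr(A)_K$ is injective, carries $\bXp(A)_K$ isomorphically onto $H^0(A,\Omega_A)_K$, and satisfies
\[
\Phi\circ\mff^*=\Fc\circ\Phi .
\]
The operator $\mff^*$ is bijective, so $\Phi$ is a morphism of filtered $F$-isocrystals.
\end{theorem}

\begin{theorem}\label{T3}
The map $\Upsilon$ identifies $\bX_1(A)_K=\Hom(J^1A,\hG)_K$ with
\[
H^0(A,\Omega_A)_K\cap\Fc\big(H^0(A,\Omega_A)_K\big).
\]
\end{theorem}

\begin{corollary}\label{T4}
The map $\Phi$ is an isomorphism of filtered $F$-isocrystals from $\Hd(A)_K$ onto the smallest sub-object of $\Hdr(A)_K$ that contains $H^0(A,\Omega_A)_K$.
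\end{corollary}

Call $A$ \emph{CL} if the Frobenius endomorphism of its special fiber lifts to an endomorphism of $A$.

\begin{theorem}\label{T5}
The map $\Phi$ gives the following isomorphisms of filtered $F$-isocrystals.
\begin{enumerate}
\item $\Hd(A)_K\simeq\Hdr(A)_K$ when $\bX_1(A)=0$.
\item $\Hd(A)_K\simeq H^0(A,\Omega_A)_K$ when $A$ is CL. In this case $\dim_K\bX_1(A)_K=g$.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}
Sections \ref{notation} and \ref{prelim} contain the definitions and the results we quote. Section \ref{semiab} computes the delta isocrystal of a semiabelian scheme and proves Theorem \ref{T1}. Section \ref{frob} computes $\Phi$, which gives Theorem \ref{T2} and Corollary \ref{T4}. Theorems \ref{T3} and \ref{T5} are deduced in section \ref{comp}.

\section{Notation}\label{notation}

Our base is the one over which the theorems of \cite{P,GPS} are proved: the ring of $\pi$-typical Witt vectors of $\mathbb F_q$, with the identity as its Frobenius lift.
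\begin{align*}
K&=\text{a finite extension of }\mathbb Q_p\\
R,\ \pi,\ k&=\text{its ring of integers, a uniformizer, and the residue field }\mathbb F_q\\
L_K&=K\otimes_RL,\text{ for an $R$-module }L\\
Y_0&=\text{the special fiber of a $\pi$-adic formal scheme $Y$ over }\Spf R\\
\Fr&=\text{the $q$-power Frobenius of $Y_0$, which is a $k$-morphism}\\
\hG&=\text{the $\pi$-adic completion of the additive group}\\
A&=\text{a $\pi$-formal abelian scheme}\\
G&=\text{a $\pi$-formal extension of an abelian scheme by a torus}\\
g&=\text{the relative dimension of $G$, or of $A$}
\end{align*}
For a smooth commutative $\pi$-formal group scheme $P$, we write $\Inv(P)=\Lie(P)^\vee$ for the module of invariant differentials. Every $\eta\in\Inv(P)$ is closed, and $(a+b)^*\eta=a^*\eta+b^*\eta$ for all morphisms $a,b:Y\to P$. For an abelian scheme, $\Inv(A)=H^0(A,\Omega_A)$. A sub-object of a filtered $F$-isocrystal is a Frobenius-stable subspace with the induced filtration.

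\section{Preliminaries}\label{prelim}

\subsection{Arithmetic jets}
References for this subsection are \cite{Bu95,BPS} and \cite[\S\S3--4]{BS}. Let $W_n$ denote the $\pi$-typical Witt vectors of length $n+1$. The jet space $J^n=J^nG$ is the $\pi$-formal group scheme $B\mapsto G(W_n(B))$. Truncation and the Witt vector Frobenius give homomorphisms $u,\phi:J^{n+1}\to J^n$. The Witt polynomials give homomorphisms $w_j:J^n\to G$ for $0\le j\le n$, and
\begin{equation}\label{shift}
w_j\circ u=w_j,\qquad w_j\circ\phi=w_{j+1}.
\end{equation}
We also write $u$ for the projection $w_0:J^n\to G$. The $j$-th Witt polynomial is congruent to $x_0^{q^j}$ modulo $\pi$, so
\begin{equation}\label{cong}
w_j=\Fr^j\circ u\quad\text{on special fibers.}
\end{equation}

If $U\subset G$ is an affine open with \'etale coordinates $\bx$, then by \cite[Proposition 1.4]{Bu95}
\begin{equation}\label{local}
u^{-1}(U)\simeq U\times\hat{\mathbb A}^{ng}.
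\end{equation}
The Witt coordinates on this product are $\bx_0=\bx$ on the first factor and $\bx_1,\dots,\bx_n$ on the second. By their definition,
\begin{equation}\label{ghost}
w_j^*\bx=\bx_0^{q^j}+\pi\bx_1^{q^{j-1}}+\dots+\pi^j\bx_j .
\end{equation}

Let $i:N^n\to J^n$ be the kernel of $u:J^n\to G$. Near the identity section we take coordinates $\bx$ that vanish along it, so that $\bx_1,\dots,\bx_n$ are coordinates on $N^n\simeq\hat{\mathbb A}^{ng}$. The \emph{Witt splitting} $\switt:\Lie J^n\to\Lie N^n$ is the projection that forgets $\bx_0$. For $n\geq1$, the \emph{lateral Frobenius} $\mff:N^{n+1}\to N^n$ is the homomorphism that deletes the ghost component $w_1$. It satisfies \cite[Theorem 4.3]{BS}
\begin{equation}\label{lateral}
\phi\circ i\circ\mff=\phi\circ\phi\circ i .
\end{equation}

\subsection{Delta characters and the delta isocrystal}\label{delta}
Put $\bX_n(G)=\Hom(J^n,\hG)$. Taking direct limits along $u^*$, one defines $\bX_\infty(G)=\varinjlim\bX_n(G)$ and
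\[
\bXp(G)=\frac{\bX_\infty(G)}{\phi^*\bX_\infty(G)},\qquad
\Hd(G)=\frac{\varinjlim\Hom(N^n,\hG)}{i^*\phi^*\bX_\infty(G)} .
\]
By \eqref{lateral}, pullback along $\mff$ induces an operator $\mff^*$ on $\Hd(G)$. The filtration on $\Hd(G)_K$ is given by $i^*:\bXp(G)_K\to\Hd(G)_K$, whose injectivity is part of Theorem \ref{structure} below.

Pushing out the extension $J^n$ along characters of $N^n$ gives an exact sequence
\begin{equation}\label{boundary}
\bX_n(G)\xrightarrow{\ i^*\ }\Hom(N^n,\hG)\xrightarrow{\ \partial\ }\Ext(G,\hG).
\end{equation}
Let $\bI_n(G)$ be the image of $\partial$. Both $\Hom(-,\hG)$ and $\Ext(-,\hG)$ vanish on tori. So if $A$ is the abelian quotient of $G$, then
\begin{equation}\label{classical}
\Hom(G,\hG)=0,\qquad\Ext(G,\hG)\simeq\Ext(A,\hG)\simeq H^1(A,\cO_A).
\end{equation}
In particular the increasing chain $\bI_n(G)_K$ has bounded dimension. The \emph{upper splitting number} $m_u$ is the least $m\ge1$ such that $\bI_n(G)_K=\bI_{n-1}(G)_K$ for all $n\ge m$.

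\subsection{De Rham cohomology and the crystalline Frobenius}
Let $Y$ be a smooth, separated, quasi-compact $\pi$-formal scheme. We write $\Hdr(Y)$ for the first hypercohomology of its $\pi$-adically continuous de Rham complex. On a finite affine cover $(U_a)$, a class is represented by a pair $(\alpha_a,c_{ab})$, where the $\alpha_a$ are closed $1$-forms and $(c_{ab})$ is a \v Cech cocycle of functions with $dc_{ab}=\alpha_b-\alpha_a$. The coboundaries are the pairs $(df_a,f_b-f_a)$. Thus a global closed form $\eta$ has a class $[\eta]$, and $[\eta]=0$ exactly when $\eta=df$ for a global function $f$.

\begin{theorem}[Berthelot--Ogus {\cite[Theorems 1.3 and 2.4]{BO}}]\label{BO}
Let $W\subset R$ be the ring of $p$-typical Witt vectors of $k$. For $Y$ as above there is an isomorphism, natural in $Y$,
\[
\Hdr(Y)_K\simeq\Hcr(Y_0/W)\otimes_WK ,
\]
and $\Fr^*\otimes1$ is bijective on the right-hand side.
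\end{theorem}

Properness is not required. For $R=W$ the isomorphism is Berthelot's comparison for a smooth lifting. In general one has $\Hdr(Y)=\Hcr((Y\otimes R/p)/R)$, and one chooses $m$ with $\pi^{q^m}\in pR$. The isomorphism, read from right to left, is then $(\Fr^*)^{-m}$ followed by pullback along the relative $q^m$-Frobenius $Y\otimes R/p\to Y_0\otimes_kR/p$.

By definition, $\Fc$ is the $K$-linear automorphism of $\Hdr(Y)_K$ corresponding to $\Fr^*\otimes1$. Naturality gives, for morphisms $a,b:Y'\to Y$,
\begin{equation}\label{natural}
b_0=\Fr^j\circ a_0\quad\Longrightarrow\quad b^*=a^*\circ\Fc^j\ \text{ on }\Hdr(Y)_K .
\end{equation}

\section{A polynomial description of $\Hd(G)$}\label{semiab}

\subsection{Invariant differentials on jet spaces}

\begin{lemma}\label{exact}
For $P=G$, $J^n$ or $N^n$, the sequence
\[
0\to\Hom(P,\hG)\xrightarrow{\ d\ }\Inv(P)\to\Hdr(P)
\]
is exact.
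\end{lemma}

\begin{proof}
Both $P$ and $P\times P$ are smooth with integral special fiber, so a function on either is determined by its Taylor series at the identity. As $R$ has characteristic zero, a function that vanishes at the identity and has zero differential is therefore zero.

The differential of a character is invariant and exact, and by the previous paragraph it determines the character. Conversely, suppose that $\eta=df$ is invariant, and normalize $f(0)=0$. The function $f(x+y)-f(x)-f(y)$ on $P\times P$ vanishes at the identity and has zero differential. So it is zero, and $f$ is a character.
\end{proof}

Put $V=\Inv(G)_K$. By \eqref{classical} and Lemma \ref{exact}, we may regard $V$ as a subspace of $\Hdr(G)_K$.

\begin{lemma}\label{inj}
The map $u^*:\Hdr(G)\to\Hdr(J^n)$ is injective.
\end{lemma}

\begin{proof}
Cover $G$ by finitely many affine opens $U_a$ as in \eqref{local}. Suppose that a cocycle $(\alpha_a,c_{ab})$ pulls back to a coboundary $(df_a,f_b-f_a)$. Each $f_a$ is a restricted power series in $\bx_1,\dots,\bx_n$ over the $\mathbb Z$-torsion-free ring $\cO(U_a)$. Since $df_a=u^*\alpha_a$, its partial derivatives in these variables vanish, so $f_a\in\cO(U_a)$. Hence $(\alpha_a,c_{ab})=(df_a,f_b-f_a)$ already on $G$.
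\end{proof}

\begin{lemma}\label{basis}
The map $(\omega_0,\dots,\omega_n)\mapsto\sum_jw_j^*\omega_j$ is an isomorphism $V^{n+1}\to\Inv(J^n)_K$. Restriction to $N^n$ kills $w_0^*V$ and induces an isomorphism
\[
i^*:\bigoplus_{j=1}^nw_j^*V\to\Inv(N^n)_K ,
\]
whose inverse is $\nu\mapsto\nu\circ\switt$.
\end{lemma}

\begin{proof}
Differentiating \eqref{ghost} at the identity gives $w_j^*d\bx=\pi^jd\bx_j$ in the cotangent space. Thus $w_j^*$ maps $V$ isomorphically onto the span of the entries of $d\bx_j$. All the assertions follow, because $N^n$ is defined by $\bx_0=0$ and $\switt$ forgets $\bx_0$.
\end{proof}

Let $M=V[t]$ be the space of polynomials with coefficients in $V$, and let $M_n$ be the subspace of those of degree at most $n$, with $M_{-1}=0$. Using Lemma \ref{basis}, we identify
\[
M_n=\Inv(J^n)_K,\qquad\sum_jt^j\omega_j=\sum_jw_j^*\omega_j .
\]
By \eqref{shift}, $u^*$ becomes the inclusion $M_n\subset M_{n+1}$ and $\phi^*$ becomes multiplication by $t$. Write $\eta_0\in V$ for the constant term of $\eta\in M$. Define
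\[
\ev:M\to\Hdr(G)_K,\qquad\ev\Big(\sum_jt^j\omega_j\Big)=\sum_j\Fc^j\,\omega_j ,
\]
and put
\[
Z=\ker(\ev),\qquad D_n=\ev(M_n)=\sum_{j=0}^n\Fc^jV,\qquad D=\ev(M).
\]
So $D$ is the smallest $\Fc$-stable subspace containing $V$. By \eqref{cong} and \eqref{natural}, we have $w_j^*=u^*\circ\Fc^j$ on $\Hdr(G)_K$. This gives the key identity
\begin{equation}\label{key}
[\eta]=u^*\ev(\eta)\quad\text{in }\Hdr(J^n)_K,\qquad\text{for all }\eta\in M_n .
\end{equation}

\subsection{Characters as polynomials}
For $\Psi\in\Hom(N^n,\hG)_K$, put
\[
\lambda(\Psi)=d\Psi\circ\switt .
\]
By Lemma \ref{basis}, this is the unique element of $tM_{n-1}$ whose restriction to $N^n$ is $d\Psi$. In particular $\lambda$ is compatible with increasing $n$, and
\begin{equation}\label{restrict}
\lambda(i^*\Theta)=d\Theta-(d\Theta)_0\qquad\text{for }\Theta\in\bX_n(G)_K .
\end{equation}

\begin{proposition}\label{dictionary}
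The maps
\[
d:\bX_n(G)_K\to Z\cap M_n,\qquad\lambda:\Hom(N^n,\hG)_K\to tM_{n-1}
\]
are isomorphisms. They satisfy $d(\phi^*\Theta)=t\,d\Theta$ and $\lambda(\mff^*\Psi)=t\,\lambda(\Psi)$.
\end{proposition}

\begin{proof}
By Lemma \ref{exact}, $d$ identifies $\bX_n(G)_K$ with $\{\eta\in M_n:[\eta]=0\}$. This space is $Z\cap M_n$ by \eqref{key} and Lemma \ref{inj}.

Every element of $\Inv(N^n)_K$ is $i^*\eta$ for some $\eta\in M_n$. By \eqref{key} its class is $(u\circ i)^*\ev(\eta)$, which vanishes because $u\circ i$ is constant. So $d:\Hom(N^n,\hG)_K\to\Inv(N^n)_K$ is bijective by Lemma \ref{exact}, and $\lambda$ is bijective by Lemma \ref{basis}.

The first formula holds because $d$ commutes with pullback. For the second, write $\lambda(\Psi)=t\eta$, so that $d\Psi=i^*\phi^*\eta$. Then \eqref{lateral} gives
\[
d(\mff^*\Psi)=\mff^*i^*\phi^*\eta=i^*\phi^*\phi^*\eta=i^*(t^2\eta),
\]
and so $\lambda(\mff^*\Psi)=t^2\eta$.
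\end{proof}

\begin{theorem}\label{structure}
The space $D$ is finite dimensional, and $\ev\circ\lambda$ induces an isomorphism
\[
\Lambda:\Hd(G)_K\xrightarrow{\ \simeq\ }D\qquad\text{with}\qquad\Lambda\circ\mff^*=\Fc\circ\Lambda .
\]
The operator $\mff^*$ is bijective on $\Hd(G)_K$. The composite $\Lambda\circ i^*$ is an isomorphism $\bXp(G)_K\to V$, given by $\Theta\mapsto-(d\Theta)_0$.
\end{theorem}

\begin{proof}
Identify $tM_{n-1}$ with $M_n/V$. Then \eqref{boundary}, \eqref{restrict} and Proposition \ref{dictionary} give
\begin{equation}\label{In}
\bI_n(G)_K\simeq M_n/\big(V+(Z\cap M_n)\big)\simeq D_n/V .
\end{equation}
The left side has bounded dimension, so $D$ is finite dimensional. We have $\ev(t\eta)=\Fc\ev(\eta)$, and $\Fc$ is injective. Therefore
\begin{equation}\label{linear}
Z\cap tM=tZ,\qquad\ev(tM)=\Fc D=D .
\end{equation}

By \eqref{restrict}, $\lambda(i^*\phi^*\Theta)=t\,d\Theta$. So Proposition \ref{dictionary} identifies $\Hd(G)_K$ with $tM/tZ$, and $\mff^*$ with multiplication by $t$. By \eqref{linear}, $\ev$ maps $tM/tZ$ isomorphically onto $D$. It turns $t$ into $\Fc$, which is bijective on $D$.

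Likewise $d$ identifies $\bXp(G)_K$ with $Z/tZ$. By \eqref{restrict}, $\Lambda\circ i^*$ sends the class of $\eta\in Z$ to $\ev(\eta-\eta_0)=-\eta_0\in V$. This map is injective because $Z\cap tM=tZ$. Given $\omega\in V$, use \eqref{linear} to choose $\xi\in tM$ with $\ev(\xi)=\omega$. Then $\xi-\omega$ lies in $Z$ and is sent to $\omega$, which proves surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Theorem \ref{structure} gives $\Lambda(\cF_n)=D_n$. By \eqref{In} and the definition of $m_u$, we have $D_n=D_{n-1}$ for all $n\ge m_u$. Thus $D=D_{m_u-1}$, and applying $\Lambda^{-1}$ finishes the proof.
\end{proof}

\section{Frobenius compatibility of $\Phi$}\label{frob}

From now on $G=A$, so that $V=H^0(A,\Omega_A)_K$. It remains to see that $\Lambda$ is the map of Borger and Saha.

\subsection{Definition of $\Phi$}
A \emph{rigidified extension} is an extension $0\to\hG\to E\xrightarrow{\rho}A\to0$ together with a retraction $s:\Lie E\to\Lie\hG=R$. We regard $s$ as an invariant differential on $E$ that restricts to the standard one on $\hG$. The usual identification of the group of rigidified extensions with $\Hdr(A)$ \cite[Chapter I, \S4]{MM} sends $(E,s)$ to the class $c(E,s)$ of the cocycle
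\[
(\sigma_a^*s,\ \sigma_b-\sigma_a),
\]
where the $\sigma_a:U_a\to E$ are sections of $\rho$ over an affine cover of $A$. The functions $f_a=\mathrm{id}-\sigma_a\circ\rho:\rho^{-1}(U_a)\to\hG$ satisfy
\[
df_a=s-\rho^*\sigma_a^*s,\qquad f_b-f_a=-\rho^*(\sigma_b-\sigma_a).
\]
Hence
\begin{equation}\label{taut}
\rho^*c(E,s)=[s]\quad\text{in }\Hdr(E).
\end{equation}

For $\Psi\in\Hom(N^n,\hG)$, let $E_\Psi$ be the pushout of $J^n$ along $\Psi$. The canonical homomorphism $g_\Psi:J^n\to E_\Psi$ satisfies $\rho\circ g_\Psi=u$. The Witt splitting induces a rigidification $s_\Psi$ of $E_\Psi$, characterized by
\begin{equation}\label{rigid}
g_\Psi^*s_\Psi=d\Psi\circ\switt .
\end{equation}
Borger and Saha \cite[\S6]{BS} define $\Phi$ by $\Phi(\Psi)=c(E_\Psi,s_\Psi)$, and $\Upsilon$ is the restriction $\Phi\circ i^*$. Other sign conventions replace $\Phi$ or $\Upsilon$ by its negative, which affects none of the statements in the introduction.

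\subsection{Computation of $\Phi$}

\begin{proposition}\label{same}
The maps $\Phi$ and $\Lambda$ from $\Hd(A)_K$ to $\Hdr(A)_K$ are equal.
\end{proposition}

\begin{proof}
Let $\Psi\in\Hom(N^n,\hG)$. Applying \eqref{taut}, \eqref{rigid} and \eqref{key} in turn, we find
\[
u^*\Phi(\Psi)=g_\Psi^*\rho^*c(E_\Psi,s_\Psi)=[g_\Psi^*s_\Psi]=[\lambda(\Psi)]=u^*\ev(\lambda(\Psi))
\]
in $\Hdr(J^n)_K$. By Lemma \ref{inj} we may cancel $u^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} and Corollary \ref{T4}]
By Proposition \ref{same} and Theorem \ref{structure}, $\Phi$ is an isomorphism of filtered $F$-isocrystals
\[
\big(\Hd(A)_K,\ \mff^*,\ \bXp(A)_K\big)\xrightarrow{\ \simeq\ }\big(D,\ \Fc,\ V\big).
\]
Here $D=\sum_{j\ge0}\Fc^jV$ is the smallest $\Fc$-stable subspace of $\Hdr(A)_K$ containing $V$, and $D\supset V\supset0$ is the filtration induced by the Hodge filtration.
\end{proof}

\begin{remark}
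In \cite[\S6]{P}, the equality $\Phi\circ\mff^*=\Fc\circ\Phi$ is reduced to its restriction to $\bXp(A)_K$, on the ground that this subspace generates $\Hd(A)_K$ under $\mff^*$. That reduction needs a further argument, since two distinct $2\times2$ companion matrices agree on a common cyclic vector. The question does not arise here, because Proposition \ref{same} treats all orders at once.
\end{remark}

\section{Comparison results}\label{comp}

\begin{proof}[Proof of Theorem \ref{T3}]
Proposition \ref{dictionary} identifies $\bX_1(A)_K$ with
\[
Z\cap M_1=\{\omega_0+t\omega_1:\ \omega_0,\omega_1\in V,\ -\omega_0=\Fc\,\omega_1\}.
\]
By Theorem \ref{structure} and Proposition \ref{same}, $\Upsilon$ sends such an element to $-\omega_0$. Its image is therefore $V\cap\Fc V$, and it is injective because $\Fc$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By Corollary \ref{T4}, it suffices to determine $D$.

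(1) If $\bX_1(A)=0$, then $V\cap\Fc V=0$ by Theorem \ref{T3}. So $D$ contains $V\oplus\Fc V$, which has dimension $2g=\dim_K\Hdr(A)_K$.

(2) If an endomorphism $\beta$ of $A$ lifts $\Fr$, then $\Fc=\beta^*$ by \eqref{natural}. Thus $\Fc$ preserves $V$, and $\Fc V=V$ by injectivity. Hence $D=V$, and $\dim_K\bX_1(A)_K=g$ by Theorem \ref{T3}.
\end{proof}

\end{document}
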